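\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ls}{\lesssim}
\newcommand{\1}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vc}{\mathbf}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vz}{\mathbf z}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\Oe}{{\Omega_\eps}}
\newcommand{\obst}{\mathcal O}
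\newcommand{\K}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Optimal rates towards Darcy's law]{Optimal convergence rates in the homogenization
of the compressible Navier--Stokes equations towards Darcy's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study weak solutions of the compressible Navier--Stokes equations in a periodic
porous medium with pore size $\eps$ and pore Reynolds number $\eps^{\lambda-1}$.
For all adiabatic exponents $\gamma\ge2$ and all $\lambda>1$, we bound their squared
distance to a regular solution of Darcy's law by the initial error plus $\eps^\beta$,
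where $\beta=\min\{2,2\lambda-2\}$. The exponent is the same on the torus and in bounded
domains, and we show that it cannot be raised in general. H\"ofer, Ne\v casov\'a and
Oschmann had obtained exponents of at most $1$ on the torus and $1/2$ in bounded domains,
for $\lambda$ above a threshold larger than $1$. Under a smallness condition, our estimate
also holds for $3/2<\gamma<2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A viscous fluid that moves through a dense array of small obstacles is governed, on large
scales, by the friction at the obstacles. The resulting relation between velocity and
pressure gradient is Darcy's law. Tartar \cite{Tar} derived it from the Stokes equations,
and sharp rates for that problem are due to Shen \cite{Shen}; see \cite{Loz} for rough data
and geometries.

For compressible fluids, Masmoudi \cite{Mas} proved convergence to Darcy's law coupled with
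the continuity equation. H\"ofer, Ne\v casov\'a and Oschmann \cite{HNO} made this
quantitative by the relative energy method. They pointed out three limitations of their
theorem. The rate is below the one predicted by the two-scale expansion, the Reynolds number
of the pores has to vanish sufficiently fast, and the adiabatic exponent has to be at least
$2$. In this paper we remove the first two limitations, and we remove the third one in part.

\subsection{Setting}
We use the setting of \cite{HNO}. Let $\Omega\subset\R^3$ be a smooth bounded domain, or let
$\Omega=\T^3=\R^3/\Z^3$, in which case we require $(2\eps)^{-1}\in\Z$. Put $Q=(-1,1)^3$. The
reference particle $\obst\Subset B_1$ is closed, smooth and simply connected, contains $0$
in its interior, and $B_1\setminus\obst$ is connected. For $x_i\in2\eps\Z^3$ let
$Q_i=x_i+\eps Q$, and define
\[
 \Oe=\Omega\setminus\bigcup_{Q_i\subset\Omega}(x_i+\eps\obst).
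\]
Let $\mathbb S(A)=A+A^T+(\mu_b-\frac23)\operatorname{tr}(A)\Id$ with $\mu_b\ge0$. In
$(0,T)\times\Oe$ we consider
\begin{equation}\label{NSE}
\left\{\begin{aligned}
 \partial_t\rho_\eps+\dv(\rho_\eps\vu_\eps)&=0,\\
 \eps^\lambda\big(\partial_t(\rho_\eps\vu_\eps)+\dv(\rho_\eps\vu_\eps\otimes\vu_\eps)\big)
 -\eps^2\dv\mathbb S(\nabla\vu_\eps)+\nabla p(\rho_\eps)&=\rho_\eps\vc f,
\end{aligned}\right.
\end{equation}
with $\vu_\eps=0$ on $\partial\Oe$ and
$(\rho_\eps,\rho_\eps\vu_\eps)(0)=(\rho_{\eps0},\vc m_{\eps0})$. The pressure
$p\in C([0,\infty))\cap C^2((0,\infty))$ satisfies, for some $\gamma>3/2$,
\begin{equation}\label{p}
 p(0)=0,\qquad p'>0\text{ on }(0,\infty),\qquad
 \lim_{s\to\infty}s^{1-\gamma}p'(s)\in(0,\infty).
\end{equation}

Let $(\vw_k,q_k)$, $k=1,2,3$, be the $Q$-periodic solutions of the cell problem
\begin{equation}\label{cell}
 -\Delta\vw_k+\nabla q_k=\vc e_k,\quad\dv\vw_k=0\quad\text{in }Q\setminus\obst,
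 \qquad\vw_k=0\quad\text{in }\obst.
\end{equation}
We write $W=(\vw_1,\vw_2,\vw_3)$ and $\vc q=(q_1,q_2,q_3)$. The matrix $\K=\fint_QW$ is
symmetric and positive definite, and we set $W^\eps=W(\cdot/\eps)\K^{-1}$. With the porosity
$\theta=1-|\obst|/|Q|$, the target system in $(0,T)\times\Omega$ is
\begin{equation}\label{limit}
 \theta\partial_t\rho+\dv(\rho\vu)=0,\qquad\K^{-1}\vu+\nabla p(\rho)=\rho\vc f,\qquad
 \rho\vu\cdot\vc n|_{\partial\Omega}=0,\qquad\rho(0)=\rho_0 .
\end{equation}
Throughout, $\eta=\eps^{\lambda-1}$ denotes the Reynolds number at the scale of the pores.
The precise form of the following statement is given in Theorems \ref{thm:main} and
\ref{thm:sharp}.

\begin{thm}[Informal statement]
Let $\gamma\ge2$ and $\lambda>1$, or let $3/2<\gamma<2$ and $\lambda>1+\frac3{\gamma+2}$.
For well-prepared data, weak solutions of \eqref{NSE} differ from a regular solution of
\eqref{limit} by $O(\eps+\eta)$. Neither summand can be improved in general.
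\end{thm}

\subsection{Elements of the proof}
As in \cite{HNO}, we compare $(\rho_\eps,\vu_\eps)$ with a corrected limit $(r,\vw)$ through
the relative energy inequality. Two new ingredients are needed.

The first is the choice of $(r,\vw)$. The correctors of \cite{HNO} satisfy the continuity
equation up to an error that is small only in a negative norm, and this error is paired with
the rough pressure. We prescribe the divergence of the momentum $r\vw$, and obtain $r\vw$
from a Stokes problem in $\Oe$. The error is then $O(\eps)$ in $L^2$, and the boundary layer
is part of the corrector. A duality argument shows that this layer changes the pressure by
only $O(\eps)$. Its weighted version gives the pointwise bounds needed in the relative
energy inequality.

The second ingredient concerns the term
$\eps^\lambda\int\rho_\eps\vv\otimes\vv:\nabla\vw$, where $\vv=\vu_\eps-\vw$. The energy
allows the density to reach $\eps^{-3/\gamma}$ in a single cell, so H\"older's inequality
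requires $\lambda>1+3/\gamma$. We cover space-time by small cylinders. Where the dissipation
and the typical density are moderate, we show that the kinetic energy cannot concentrate. On
the remaining cylinders we do not estimate the term directly, but eliminate it by means of
the momentum equation.

\subsection{Comparison with previous results and open problems}
The convergence in \cite{Mas} is qualitative and concerns $\gamma\ge3$, $\lambda=4$. Gahn,
Bhandari, Ne\v casov\'a and Neuss-Radu \cite{GBNN} recently proved qualitative convergence
for $\lambda>1+3/\gamma$ and $\gamma>9/5$, with potential forces if $\gamma<2$. These works
need no regularity of the limit.

To our knowledge, the best rates so far are those of \cite[Theorem~2.3]{HNO}. There,
estimate \eqref{est} below is shown with
\[
 \beta=\min\{1,2\lambda-2,\lambda-\tfrac3\gamma\}\ \text{ on }\T^3,\qquad
 \beta=\min\{\tfrac12,2\lambda-2,\lambda-\tfrac3\gamma\}\ \text{ in bounded domains}.
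\]
It is assumed that $\gamma\ge2$ and $\lambda>1+3/\gamma$, or that $2\le\gamma<3$,
$\lambda>5/3+1/\gamma$ and the initial error is small enough. In \cite[Remark~2.4]{HNO}, the
optimal exponents are expected to be $2$ on the torus and $1$ in bounded domains. For
$\lambda\ge2$ we confirm the first expectation and show that the exponent is $2$ in bounded
domains as well. The loss caused by the boundary layer, familiar from \cite{Shen}, enters
only our estimate of the velocity in $L^2$. The condition $\lambda>1$ says precisely that
inertia drops out of the cell problem.

Several tools come from elsewhere. The linear growth bound for the kinetic energy in Lemma
\ref{lem:local} adapts the potential estimates for steady flows \cite{FGS,PW}. Testing with
the inverse divergence of a function of the density, and the accompanying commutator, belong
to the existence theory \cite{Lions,FNP}. The duality argument is of Aubin--Nitsche type.
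Interior uniform Lipschitz estimates for Stokes flow in perforated domains were proved by
compactness in \cite{Shen2}. The inertial correction behind our lower bound appears in the
expansions of \cite{MA,FGL}.

For $3/2<\gamma<2$ our result is incomplete. We need the smallness condition \eqref{small},
and it excludes $\lambda\le1+\frac3{\gamma+2}$. Whether it can be dropped remains open.

\subsection{Structure of the remainder of the paper}
Section \ref{sec:main} contains the main results. In Section \ref{sec:unif} we estimate the
terms that involve large densities, and in Section \ref{sec:proof} we prove the error bound.
The corrector used there is constructed in Section \ref{sec:stokes}. Section
\ref{sec:sharp} gives the lower bounds.

\medskip\noindent\textbf{Notation.}
We write $a\ls b$ if $a\le Cb$ with $C$ independent of $\eps$, and $\eps$ is always
sufficiently small. Integrals and norms $\|\cdot\|_q$ without a domain refer to the domain
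of the integrand. Densities and velocities on $\Oe$ are extended by zero. For a function
$F$ we put $F(s|r)=F(s)-F'(r)(s-r)-F(r)$. The pressure potential $H$ is given by
$sH'(s)-H(s)=p(s)$ and $H(1)=0$, so that $H''(s)=p'(s)/s$.

\section{Weak solutions and statement of the main results}\label{sec:main}

\subsection{Weak solutions of the primitive system}
We work with the solutions of \cite[Definition~2.1]{HNO}. They exist for all $\gamma>3/2$
and all data of finite energy \cite{Lions,FNP}.

\begin{defi}
A \emph{renormalized finite energy weak solution} of \eqref{NSE} is a distributional
solution with
\[
 0\le\rho_\eps\in C_{\rm weak}([0,T];L^\gamma),\quad
 \rho_\eps\vu_\eps\in C_{\rm weak}([0,T];L^{\frac{2\gamma}{\gamma+1}}),\quad
 \vu_\eps\in L^2(0,T;W^{1,2}_0(\Oe))
\]
that attains the initial data and has the following two properties. For almost every $\tau$,
\[
 \Big[\int_\Oe\frac{\eps^\lambda}2\rho_\eps|\vu_\eps|^2+H(\rho_\eps)\Big]_0^\tau
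 +\eps^2\int_0^\tau\!\!\int_\Oe\mathbb S(\nabla\vu_\eps):\nabla\vu_\eps
 \le\int_0^\tau\!\!\int_\Oe\rho_\eps\vc f\cdot\vu_\eps .
\]
The zero extensions satisfy
\begin{equation}\label{renorm}
 \partial_tb(\rho_\eps)+\dv(b(\rho_\eps)\vu_\eps)
 +(\rho_\eps b'(\rho_\eps)-b(\rho_\eps))\dv\vu_\eps=0
\end{equation}
for $b(s)=s$, and for all $b\in C([0,\infty))\cap C^1((0,\infty))$ with
$|sb'(s)|\ls s^\varpi+s^{\gamma/2}$ for some $\varpi\in(0,\gamma/2)$.
\end{defi}

\subsection{Relative energy}
Let $(r,\vw)$ be Lipschitz on $[0,T]\times\overline\Oe$, with $r>0$ and $\vw=0$ on
$\partial\Oe$. Set
\[
 \vv=\vu_\eps-\vw,\qquad
 E=\int_\Oe\frac{\eps^\lambda}2\rho_\eps|\vv|^2+H(\rho_\eps|r),\qquad
 D=\eps^2\int_\Oe|\nabla\vv|^2 .
\]
Note that $D\le\eps^2\int\mathbb S(\nabla\vv):\nabla\vv$. By \cite{FJN}, see also
\cite[Section~2.2]{HNO}, for almost every $\tau$
\begin{equation}\label{REI}
 E(\tau)+\int_0^\tau D\le E(0)+\int_0^\tau\mathcal R,
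\end{equation}
where
\begin{align*}
 \mathcal R=\int_\Oe&-\eps^\lambda\rho_\eps(\partial_t\vw+\vu_\eps\cdot\nabla\vw)\cdot\vv
 -\eps^2\mathbb S(\nabla\vw):\nabla\vv+\rho_\eps\vc f\cdot\vv\\
 &+(r-\rho_\eps)\partial_tH'(r)+\nabla H'(r)\cdot(r\vw-\rho_\eps\vu_\eps)
 -(p(\rho_\eps)-p(r))\dv\vw .
\end{align*}

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $\Omega$ be $\T^3$ or a smooth bounded domain, and let $\gamma>3/2$, $\lambda>1$ and
$\vc f\in L^\infty((0,T)\times\Omega)$. Let $(\rho,\vu)$ solve \eqref{limit} with
\begin{equation}\label{reg}
 \rho\in W^{1,\infty}((0,T)\times\Omega),\quad\inf\rho>0,\quad
 \rho\vu\in W^{1,\infty}(0,T;W^{1,\infty}(\Omega))\cap L^\infty(0,T;W^{2,2}(\Omega)).
\end{equation}
Let $(\rho_\eps,\vu_\eps)$ be any renormalized finite energy weak solutions of \eqref{NSE}
with
\[
 \mathcal E_0:=\int_\Oe H(\rho_{\eps0}|\rho_0)
 +\eps^\lambda\frac{|\vc m_{\eps0}|^2}{\rho_{\eps0}}\ls1,
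\]
and put
\[
 \beta=\min\{2,\,2\lambda-2\}.
\]
There are $C,\eps_0,\delta_0>0$, independent of $\eps$, with the following property. If
$\gamma\ge2$, then for all $\eps<\eps_0$
\begin{equation}\label{est}
 \|\rho_\eps-\rho\|^2_{L^\infty(0,T;L^{\min\{2,\gamma\}}(\Oe))}
 +\|\vu_\eps-\vu\|^2_{L^2(0,T;W^{-1,2}(\Omega))}\le C(\mathcal E_0+\eps^\beta).
\end{equation}
If $3/2<\gamma<2$, the same holds provided that
\begin{equation}\label{small}
 \mathcal E_0+\eps^\beta\le\delta_0\Theta_\eps,\qquad
 \Theta_\eps:=\min\{1,\eps^{3-\gamma(\lambda-1)}\}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:sharp}
For no $\lambda>1$ can the exponent $\beta$ in Theorem \ref{thm:main} be increased. More
precisely:
\begin{enumerate}[(a)]
\item For any $\Omega$ and $\obst$, if $\vu\not\equiv0$, then
$\|\vu_\eps-\vu\|^2_{L^2(0,T;W^{-1,2}(\Omega))}\gtrsim\eps^2$.
\item There are a reference particle $\obst$ and $\xi\in\R^3$ as follows. Let $\Omega=\T^3$,
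$\gamma\ge2$, $1<\lambda<2$, $\vc f=\xi$, $(\rho,\vu)=(1,\K\xi)$ and
$(\rho_{\eps0},\vc m_{\eps0})=(1,0)$, so that $\mathcal E_0=0$. Then
$\|\vu_\eps-\vu\|^2_{L^2(0,T;W^{-1,2}(\Omega))}\gtrsim\eps^{2\lambda-2}$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:main}
\begin{enumerate}[(i)]
\item Condition \eqref{small} holds for small $\eps$ if $\lambda\ge1+3/\gamma$ and
$\mathcal E_0\to0$. It also holds if $\lambda>1+\frac3{\gamma+2}$ and
$\mathcal E_0\ls\eps^\beta$, for instance if $\rho_{\eps0}=\rho_0$ and the initial
velocities are bounded. Since $1+\frac3{\gamma+2}<2$, we reach the physically relevant
regime $\lambda\le2$ of \cite{HNO} for every $\gamma>3/2$.
\item In \cite{HNO} the last condition in \eqref{reg} is imposed on $\vu$ instead of
$\rho\vu$. The two assumptions agree if $\rho$ belongs to the same space.
\item The proof also bounds $\|\vu_\eps-W^\eps\vu\|^2_{L^2((0,T)\times\Omega)}$ by
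$C(\mathcal E_0+\eps^\beta)$ on the torus, and by $C(\mathcal E_0+\eps^\beta+\eps)$ in
bounded domains.
\item Part (b) needs an asymmetric particle. We do not claim that $\eps^{2\lambda-2}$ is
attained for every $\obst$.
\end{enumerate}
\end{rem}

\section{Uniform a priori estimates}\label{sec:unif}

From now on $\lambda>1$, and the initial energies are bounded uniformly in $\eps$.

\subsection{Basic bounds}
Let $d_\eps=\dist(\cdot,\partial\Oe)\ls\eps$. If $Q_i$ meets $\Omega$, then
$Q_i^*=x_i+3\eps Q$ contains a ball of radius $c\eps$ outside $\Oe$. Hence, for
$\phi\in W_0^{1,2}(\Oe)$,
\begin{equation}\label{poinc}
 \Big(\fint_{Q_i}|\phi|^6\Big)^{1/3}\ls\eps^2\fint_{Q_i^*}|\nabla\phi|^2,\qquad
 \eps^{-1}\|\phi\|_2+\|\phi/d_\eps\|_2\ls\|\nabla\phi\|_2 .
\end{equation}
The last bound uses in addition Hardy's inequality along the normals to $\partial\Oe$. If
$\gamma\ge2$, the energy inequality, \eqref{poinc} and Gr\"onwall's lemma give
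\begin{equation}\label{apriori}
 \sup_t\|\rho_\eps(t)\|_\gamma\ls1 .
\end{equation}

We denote by $\mathcal B$ the Bogovskii operator of a Lipschitz domain \cite[Section
III.3]{Galdi}, and $\mathcal B=\nabla\Delta^{-1}$ on $\T^3$. On functions of mean zero it is
a right inverse of the divergence. It maps $L^q$ to $W_0^{1,q}$ for $1<q<\infty$, $L^1$ to
$L^{4/3}$, and $C_c^\infty$ to $C_c^\infty$. Let $\chi_i\in C_c^\infty(x_i+\eps B_1)$ be
rescaled copies of a cutoff that equals $1$ near $\obst$, and let $\mathcal B_i$ be the
operator of $x_i+\eps(B_1\setminus\obst)$. If $\Psi\in W_0^{1,q}(\Omega)$ is divergence free
in the holes, then
\[
 R_\eps\Psi=\Psi-\sum_{Q_i\subset\Omega}\big(\chi_i\Psi-\mathcal B_i\dv(\chi_i\Psi)\big)
\]
belongs to $W_0^{1,q}(\Oe)$ and has the same divergence as $\Psi$. This is a version of the
restriction operator of \cite{Tar}. By scaling,
\begin{equation}\label{restr}
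 \|R_\eps\Psi\|_{L^q(Q_i)}+\eps\|\nabla R_\eps\Psi\|_{L^q(Q_i)}
 \ls\|\Psi\|_{L^q(Q_i)}+\eps\|\nabla\Psi\|_{L^q(Q_i)} .
\end{equation}

We call $(r,\vw)$ a \emph{test pair} if it is admissible in \eqref{REI} and, with $C_0$
independent of $\eps$,
\begin{equation}\label{pair}
 r+r^{-1}+|\partial_tr|+|\nabla r|+|\vw|+|\partial_t\vw|+\eps|\nabla\vw|+|\dv\vw|\le C_0 .
\end{equation}
In particular $|\vw|\ls d_\eps/\eps$. Fix a test pair and put
\[
 M=2C_0,\qquad\rho_+=\rho_\eps\1_{\{\rho_\eps>M\}},\qquad E^*(\tau)=\esssup_{(0,\tau)}E .
\]
From \eqref{p} we have the standard bounds
\begin{equation}\label{coerc}
 H(s|r)\gtrsim|s-r|^2\1_{\{s\le M\}}+s^\gamma\1_{\{s>M\}}\gtrsim|p(s|r)| .
\end{equation}
The aim of this section is the following estimate.

\begin{prop}\label{prop:key}
For every $\delta>0$ there are $C_\delta,c_\delta,\eps_\delta>0$ such that for
$\eps<\eps_\delta$ and $\tau\le T$
\[
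 \Big|\eps^\lambda\int_0^\tau\!\!\int\rho_\eps\vv\otimes\vv:\nabla\vw\Big|
 +\int_0^\tau\!\!\int\rho_+|\vv|
 \le\delta\Big(E^*(\tau)+\int_0^\tau D\Big)
 +C_\delta\Big(\int_0^\tau E+\eps^2+\eps^\lambda\Big),
\]
provided that $\gamma\ge2$, or that $3/2<\gamma<2$ and $E^*(\tau)\le c_\delta\Theta_\eps$.
\end{prop}

We use the equations in the following form. Let $Z$ be a Lipschitz field that vanishes on
$\partial\Oe$. Test the momentum equation with $Z$, test the continuity equation with
$\eps^\lambda\vw\cdot Z$, and subtract. By \eqref{pair},
\begin{multline}\label{mom}
 \Big|\int_0^\tau\!\!\int\eps^\lambda\rho_\eps\vv\otimes\vv:\nabla Z+p(\rho_\eps)\dv Z\Big|
 \ls\eps^\lambda\Big|\Big[\int\rho_\eps\vv\cdot Z\Big]_0^\tau\Big|
 +\int_0^\tau\!\!\int\eps^\lambda\rho_\eps|\vv||\partial_tZ|\\
 +\int_0^\tau\!\!\int\eta\rho_\eps|\vv|(|Z|+\eps|\nabla Z|)
 +\eps^2|\nabla\vv||\nabla Z|+\eps|\nabla Z|+\rho_\eps|Z| .
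\end{multline}

\subsection{A local estimate for the pressure and the kinetic energy}
Let $\gamma\ge2$, and put
\[
 \sigma=\eps^{\frac12\min\{1,\lambda-1\}},\qquad h=(\sigma\eps^3)^{1/2},\qquad
 b(s)=(1-M/s)_+^2\quad(b(0)=0).
\]
Fix $t_0\in[10h,T-10h]$ and $x_0\in\Oe$, and let $\ell=d_\eps(x_0)/100$. In the variables
$(t,x)=(t_0+hs,x_0+\ell y)$ we consider
\[
 \varrho=\rho_\eps,\qquad U=\frac h\ell\vu_\eps,\qquad V=\frac h\ell\vv,\qquad
 \iota=\frac{\eps^\lambda\ell^2}{h^2}\ls\sigma
\]
on the cylinders $C_R=(-R,R)\times B_R$, $R\le10$. There
$|U-V|+|\nabla(U-V)|\ls\sqrt\eps$. For $\psi$ with compact support in $C_{10}$, inequality
\eqref{mom} with $Z=\ell\psi$ gives
\begin{equation}\label{momloc}
 \Big|\int\iota\varrho V\otimes V:\nabla\psi+p(\varrho)\dv\psi\Big|
 \ls\int\iota\varrho|V|(|\partial_s\psi|+|\psi|+|\nabla\psi|)
 +\sqrt\sigma|\nabla V||\nabla\psi|+\eps(|\nabla\psi|+\varrho|\psi|).
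\end{equation}
Define
\begin{equation}\label{locq}
 \cD=\int_{C_{10}}|V|^2+|\nabla V|^2,\quad e=|C_{10}\cap\{\varrho>M\}|,\quad
 \Xi=\cD+\eps e+\eps^3,\quad\bar b=\fint_{C_1}b(\varrho).
\end{equation}
Finally, fix $M_1$ with $b(M_1)\ge\frac{15}{16}$ and $p(M_1)\ge2p(b^{-1}(\frac78))$, and let
\[
 X(R)=\int_{C_R}|b(\varrho)-\bar b|^2+p(\varrho)\1_{\{\varrho\ge M_1\}},\qquad
 Y(R)=\iota\int_{C_R}\varrho|V|^2 .
\]

\begin{lem}\label{lem:local}
There is $c_0>0$ such that, if $\ell\ge\eps^4$, $\cD\le c_0$ and $\bar b\le\frac12$, then
$X(4)+Y(4)\ls\Xi$.
\end{lem}

\begin{proof}
Let $\cS(R)=X(R)+Y(R)+\Xi$ and $J=|\log\eps|$. By \eqref{apriori} and Sobolev's inequality,
\begin{equation}\label{crude}
 \sup_s\|\varrho(s)\|_{L^2(B_{10})}\ls\eps^{-6},\qquad\cS(5)\ls\eps^{-12}.
\end{equation}
Since $\gamma\ge2$, the function $\varrho_1=\varrho\1_{\{\varrho\ge M_1\}}$ satisfies
$\|\varrho_1\|_{L^2(C_R)}^2\ls X(R)$. Below $4\le R'<R\le5$, and in Steps 2 and 3 constants
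may depend on $R-R'$.

\emph{Step 1: preparations.}
Let $G=|V|+|\nabla V|+\sqrt\eps\1_{\{\varrho>M\}}$, so that $\|G\|^2_{L^2(C_{10})}\ls\Xi$.
For a fixed $\zeta\in C_c^\infty(B_{10})$, equation \eqref{renorm} yields
\begin{equation}\label{var}
 \Big|\frac{\mathrm d}{\mathrm ds}\int\zeta b(\varrho)\dd y\Big|\ls\|G(s)\|_{L^1(B_{10})} .
\end{equation}
Take $0\le\zeta\le\1_{B_1}$ with $\int\zeta\ge\frac78|B_1|$. The mean of
$\int\zeta(1-b(\varrho))\dd y$ over $|s|<1$ is at least $\frac38|B_1|$. For small $c_0$ and
$\eps$, this integral is therefore at least $\frac14|B_1|$ for almost all $|s|<10$. For
these $s$,
\begin{equation}\label{low}
 |B_1\cap\{b(\varrho(s))\le\tfrac78\}|\ge\tfrac18|B_1| .
\end{equation}

Next, define
\[
 N(s,y)=\int_{B_{10}}G(s,y')\frac{1+|\log|y-y'||}{|y-y'|^2}\dd y',\qquad
 I(R)=\iota\int_{C_R}\varrho|V|N .
\]
Then $|V|+\|G(s)\|_{L^1(B_{10})}\ls N$, and hence $Y\ls I$. By the Cauchy--Schwarz
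inequality, $N^2\ls\int G^2(1+|\log|y-y'||)^4|y-y'|^{-1}\dd y'$. Summing over dyadic shells,
we find for measures $\mu$ on $B_{10}$ that
\begin{equation}\label{trace}
 \sup_y\mu(B_a(y))\ls\min\{a,\eps^{-6}a^{3/2}\}\ \text{ for all }a>0
 \quad\Longrightarrow\quad\int N(s)^2\dd\mu\ls J^5\|G(s)\|_2^2 .
\end{equation}

\emph{Step 2: the kinetic energy.} We claim that
\begin{equation}\label{step2}
 I(R')\ls\sigma^{1/3}\cS(R).
\end{equation}
Let $\Gamma=1+\cS(R)$, and let $\kappa$ be the measure on $B_{R'}$ with density
$\iota\int_{-R'}^{R'}\varrho|V|^2\dd s$. For $y_0\in B_{R'}$ and $a>0$ consider
$\Phi=\nabla(a^2+|y-y_0|^2)^{1/2}$. We have $|\Phi|\le1$ and
$0\le\nabla\Phi\le|y-y_0|^{-1}\Id$, and $\nabla\Phi\gtrsim a^{-1}\Id$ on $B_a(y_0)$. Insert
into \eqref{momloc} the product of $\Phi$ and a nonnegative cutoff between $C_{R'}$ and
$C_R$. On the left, the terms containing $\nabla\Phi$ are nonnegative, and the others are
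$O(\Gamma)$. The right-hand side is $O(\Gamma)$ as well, since Hardy's inequality gives
$\int_{C_R}\varrho|V||y-y_0|^{-1}\ls\|\varrho\|_{L^2(C_R)}\cD^{1/2}$. Consequently
\begin{equation}\label{morrey}
 \kappa(B_a(y))\ls\Gamma a\qquad\text{for all }y\text{ and }a>0 .
\end{equation}

For $y\in B_{R'}$ let
\[
 A(y)=1+\sup\Big\{\frac1a\int_{B_a(y)}\varrho(s):\ |s|<R',\ 0<a\le\frac{R-R'}4\Big\}.
\]
By \eqref{crude}, radii $a\le\eps^{12}$ contribute $O(1)$. For the other radii, the
continuity equation gives
\[
 \sup_{|s|<R'}\int_{B_a(y)}\varrho(s)
 \ls\int_{-R'}^{R'}\int_{B_{2a}(y)}\varrho\Big(1+\frac{|U|}a\Big).
\]
The set $\{\varrho<M_1\}$ contributes $O(a^{3/2})$ to the right-hand side, because $U$ is
bounded in $L^2_sL^6_y$. Thus
\[
 A(y)\ls1+\sum_aa^{-2}\int_{-R'}^{R'}\int_{B_{2a}(y)}\varrho_1(1+|V|),
\]
where the sum runs over the $O(J)$ dyadic numbers in $[\eps^{12},(R-R')/2]$.

Put $\kappa_a(y)=a^{-3}\kappa(B_{2a}(y))$. Then $\int\kappa_a\ls Y(R)$. By \eqref{morrey} we
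have $a^2\kappa_a\ls\Gamma$, and the integral of $\kappa_a$ over a ball of radius $a'$ is at
most $C\Gamma\min\{a',a'^3/a^2\}$. So \eqref{trace} applies to $\kappa_a/\Gamma$. By
Fubini's theorem and the Cauchy--Schwarz inequality,
\begin{align*}
 \int A\dd\kappa&\ls Y(R)+\sum_a\int_{C_R}\varrho_1(1+|V|)\,a\kappa_a\\
 &\ls Y(R)+JX(R)^{1/2}\big(\Gamma Y(R)+\Gamma^2J^5\Xi\big)^{1/2}\ls J^4\Gamma\cS(R).
\end{align*}
On the other hand, \eqref{trace} applies to $\varrho(s)\1_{B_{R'}}/A$ for $|s|<R'$. Indeed,
for small $a$ we have $A\ge(2a)^{-1}\int_{B_a(y)}\varrho(s)$ on $B_a(y)\cap B_{R'}$, and the
second bound required in \eqref{trace} follows from \eqref{crude}. Therefore
\[
 I(R')^2\le\iota\int_{C_{R'}}\frac\varrho AN^2\cdot\int A\dd\kappa
 \ls\sigma J^9\,\Xi\,\Gamma\cS(R).
\]
As $\Xi\ls1$, we have $\Xi\Gamma\ls\cS(R)$. This proves \eqref{step2}.

\emph{Step 3: the pressure.} We claim that
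\begin{equation}\label{step3}
 X(R')\ls\sigma^{-1/6}I(R)+\sigma^{1/6}\cS(R)+\Xi .
\end{equation}
Choose nonnegative cutoffs $\vartheta\in C_c^\infty(-R,R)$ and
$\zeta,\zeta_1\in C_c^\infty(B_R)$ with $\vartheta=\zeta=1$ on $C_{R'}$ and $\zeta_1=1$ near
$\supp\zeta$. Write $b=b(\varrho)$, $\langle b\rangle=\int\zeta b\dd y/\int\zeta$, and
\[
 g=\zeta(b-\langle b\rangle),\qquad
 \Psi=\zeta_1\nabla\Delta^{-1}g-\mathcal B(\nabla\zeta_1\cdot\nabla\Delta^{-1}g),\qquad
 \psi=\vartheta\Psi .
\]
Here $\Delta^{-1}$ is taken on $\R^3$ and $\mathcal B$ on $B_R$, so that $\dv\Psi=g$. The
second term of $\Psi$ is a smoothing operator applied to $g$. The field $\psi$ has compact
support, $\dv\psi$ is bounded, $\nabla\psi\in L^\infty_sL^q_y$ for all $q<\infty$, and
$\partial_s\psi\in L^2_sL^6_y$ by \eqref{renorm}. By mollification, it is admissible in
\eqref{momloc}.

If a prime denotes evaluation at $y'$, then
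\[
 \int p(\varrho)g\dd y
 =\frac1{2\int\zeta}\iint\zeta\zeta'\,(p(\varrho)-p(\varrho'))(b-b')\dd y\dd y' .
\]
The integrand is nonnegative, and $|b-b'|\ls|p(\varrho)-p(\varrho')|$. So this expression
controls $\int\zeta|b-\langle b\rangle|^2$. Restricting $y'$ to the set in \eqref{low}, we
see that it also controls $\int\zeta p(\varrho)\1_{\{\varrho\ge M_1\}}$. By \eqref{var},
$|\langle b\rangle-\bar b|\ls\Xi^{1/2}+\int_{C_1}|b-\langle b\rangle|$. Hence
\[
 X(R')\ls\int p(\varrho)\dv\psi+\Xi .
\]

It remains to bound the other terms in \eqref{momloc}. By \eqref{renorm} and \eqref{var},
\[
 \partial_sg=-\dv(\zeta bV)-\dv(\zeta b(U-V))+\tilde g,\qquad|\tilde g|\ls G+\|G(s)\|_1 .
\]
Writing differences of $V$ as integrals along segments, we get
\[
 \big|\nabla\Delta^{-1}\dv(\zeta bV)-\big(\nabla^2\Delta^{-1}(\zeta b)\big)V\big|(y)
 \ls\int_{B_5}\frac{|V(y)-V(y')|}{|y-y'|^3}\dd y'\ls N(y).
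\]
It follows that $|V||\nabla\psi|+|\partial_s\psi|+|\psi|+|\nabla\psi|\ls N+|V|F_1+F_2$, where
\[
 F_1=|\nabla\Psi|+|\nabla^2\Delta^{-1}(\zeta b)|,\qquad
 F_2=|\Psi|+|\nabla\Psi|+|\nabla\Delta^{-1}\dv(\zeta b(U-V))| .
\]
The function $N$ contributes $I(R)$. By the Calder\'on--Zygmund inequality, $F_1$ is bounded
in $L^\infty_sL^q_y$ for every finite $q$. We have $F_1\le\sigma^{-1/6}+\sigma^{(q-1)/6}F_1^q$.
For a large fixed $q$, H\"older's inequality and \eqref{crude} thus give
\[
 \iota\int_{C_R}\varrho|V|^2F_1\ls\sigma^{-1/6}Y(R)+\sigma^{(q-1)/6}\eps^{-6}\cD
 \ls\sigma^{-1/6}I(R)+\Xi .
\]
Since $|g|\ls1$ and $\|g\|_{L^2(C_R)}^2\ls X(R)$, we have $\int_{C_R}F_2^2+F_2^4\ls\cS(R)$.
Splitting $\varrho\le M_1+\varrho_1$ gives $\int_{C_R}\varrho F_2^2\ls\cS(R)$, and so
\[
 \int_{C_R}\iota\varrho|V|F_2+\sqrt\sigma|\nabla V||\nabla\psi|\ls\sqrt\sigma\,\cS(R).
\]
Finally, $b-b'$ is supported in a set of measure $O(e)$ in the variables $(s,y,y')$. Hence
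$\|g\|_{L^{6/5}(C_R)}\ls X(R)^{1/2}e^{1/3}$. Using also $|\psi|\ls1$, we obtain
\[
 \eps\int|\nabla\psi|+\varrho|\psi|
 \ls\eps^{1/6}X(R)^{1/2}(\eps e)^{1/3}(\eps^3)^{1/6}+\eps X(R)\ls\sigma^{1/6}\cS(R).
\]
This proves \eqref{step3}.

\emph{Step 4: iteration.} Combining \eqref{step3} and \eqref{step2} through an intermediate
radius gives $\cS(R')\ls\sigma^{1/6}\cS(R)+\Xi$. We apply this on $n$ equal subintervals of
$[4,5]$, where $n=n(\lambda)$ is such that $\sigma^{n/6}\le\eps^{15}$. By \eqref{crude},
$\cS(4)\ls\eps^3+\Xi\ls\Xi$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key} for \texorpdfstring{$\gamma\ge2$}{gamma at least 2}}
By \eqref{coerc} and \eqref{poinc}, $\int\rho_+|\vv|\ls(ED)^{1/2}$. So only the convective
term has to be treated.

Take a Whitney covering of $\Oe$ by balls $B(x,d_\eps(x)/100)$, such that the halved balls
still cover and the tenfold balls have bounded overlap. Multiply a subordinate partition of
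unity by the hat functions in time with nodes $nh$, $10\le n\le\tau/h-10$. We obtain
cylinders $\cC_j$ of radius $\ell_j$ and duration $2h$, and functions $\phi_j\ge0$ supported
in $\overline{\cC_j}$, with $\ell_j|\nabla\phi_j|+h|\partial_t\phi_j|\ls1$. The sum
$\vartheta=\sum\phi_j$ depends only on $t$ and equals $1$ on $[11h,\tau-11h]$. Two cylinders
that meet, called neighbours, have comparable radii, and each lies in the fourfold dilate of
the other. Let $\cD_j,e_j,\Xi_j,\bar b_j$ be the quantities \eqref{locq} of $\cC_j$. By
\eqref{poinc} and \eqref{coerc},
\begin{equation}\label{sums}
 \sum_j|\cC_j|(\eps^{-1}\Xi_j+e_j)\ls\Lambda,\qquad
 \Lambda:=\sigma\int_0^\tau D+\int_0^\tau E+\eps^2 .
\end{equation}

For a level $\alpha\in[\frac14,\frac12]$, call $j$ \emph{good} if $\ell_j\ge\eps^4$,
$\cD_j\le c_0$ and $\bar b_j\le\alpha$, and \emph{bad} otherwise. Lemma \ref{lem:local}
applies to every good cylinder. The area of $\partial\Oe$ is $O(\eps^{-1})$, so the
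cylinders with $\ell_j<\eps^4$ have total volume $O(\eps^3)$. Moreover $\bar b_j>\alpha$
implies $e_j\gtrsim1$. Thus
\begin{equation}\label{badvol}
 \sum_{\ell_j<\eps^4\text{ or }\cD_j>c_0}|\cC_j|\ls\eps\Lambda,\qquad
 \sum_{j\text{ bad}}|\cC_j|\ls\Lambda .
\end{equation}
The function $\chi=\sum_{\rm bad}\phi_j=\vartheta-\sum_{\rm good}\phi_j$ is Lipschitz,
because the last sum is finite. We decompose
\[
 \vw=(1-\vartheta)\vw+\sum_{j\text{ good}}\phi_j\vw+Z,\qquad Z=\chi\vw .
\]
Since $|\vw|\ls d_\eps/\eps$, all these fields are $O(1)$ and have gradient $O(\eps^{-1})$.
The first one contributes at most $Ch\eps^{-1}E^*\le C\sqrt\eps E^*$ to the convective term.
By Lemma \ref{lem:local} and \eqref{sums}, the good cylinders contribute
$O(\eps^{-1}\sum|\cC_j|\Xi_j)=O(\Lambda)$.

For $Z$ we use \eqref{mom}. There are no terms at $t=0,\tau$, and we may subtract the
constant $p_\alpha=p(b^{-1}(\alpha))$ from the pressure. By \eqref{badvol} and \eqref{coerc},
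the integral of $1+\rho_\eps^\gamma$ over $\{\chi\ne0\}$ is $O(\Lambda)$. Hence the second
line of \eqref{mom} and the integral of $(p(\rho_\eps)-p_\alpha)\chi\dv\vw$ are bounded by
$C\Lambda+C(\Lambda\int_0^\tau D)^{1/2}$. We are left with
\begin{equation}\label{interface}
 \int_0^\tau\!\!\int|p(\rho_\eps)-p_\alpha||\vw||\nabla\chi|
 +\eps^\lambda\rho_\eps|\vv||\vw||\partial_t\chi| .
\end{equation}
Outside the good cylinders we have $\chi=\vartheta(t)$. This part of \eqref{interface} is at
most $C\esssup_t\eps^\lambda\int\rho_\eps|\vv|\ls(\eps^\lambda E^*)^{1/2}$. On a good
cylinder without bad neighbours, $\chi=0$. On any other good cylinder $\cC_j$ we rescale and
use that
\[
 |p(s)-p_\alpha|\ls|b(s)-\alpha|+p(s)\1_{\{s\ge M_1\}} .
\]
By Lemma \ref{lem:local}, the contribution of $\cC_j$ to \eqref{interface} is at most
\begin{equation}\label{cost}
 C\frac{|\cC_j|}\eps\int_{C_1}|p(\varrho)-p_\alpha|+\iota\varrho|V|
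 \ls\frac{|\cC_j|}\eps\big(\Xi_j^{1/2}+|\bar b_j-\alpha|\big)\ls\frac{|\cC_j|}\eps .
\end{equation}
By \eqref{badvol}, those $j$ that have a neighbour $k$ with $\ell_k<\eps^4$ or $\cD_k>c_0$
contribute $O(\Lambda)$ in total.

Each remaining $j$ has a neighbour $k$ with $\bar b_j\le\alpha<\bar b_k$. Lemma
\ref{lem:local} gives $|\bar b_k-\bar b_j|\ls\Xi_j^{1/2}$. So for fixed $j$ this situation
occurs only for $\alpha$ in an interval of length $O(\Xi_j^{1/2})$, and then \eqref{cost} is
$O(\eps^{-1}|\cC_j|\Xi_j^{1/2})$. On average over $\alpha$, and hence for some $\alpha$,
these cylinders contribute $O(\eps^{-1}\sum|\cC_j|\Xi_j)=O(\Lambda)$. Altogether,
\[
 \Big|\eps^\lambda\int_0^\tau\!\!\int\rho_\eps\vv\otimes\vv:\nabla\vw\Big|
 \ls\sqrt\eps E^*+(\eps^\lambda E^*)^{1/2}+\Lambda+\Big(\Lambda\int_0^\tau D\Big)^{1/2}.
\]
Since $\sigma\to0$, Young's inequality completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:key} for \texorpdfstring{$3/2<\gamma<2$}{gamma below 2}}
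Let $E^*(\tau)\le c\,\Theta_\eps$ with $c\le1$, and put $\nu=\eta+c^{1/\gamma}$. By
\eqref{coerc}, we have $\|\rho_\eps\|_\gamma\ls1$ and
$\eta(\fint_{Q_i}\rho_\eps^\gamma)^{1/\gamma}\ls\nu$ on $(0,\tau)$. Let
$1/q_*=2/3-1/\gamma>0$. H\"older's inequality on each cell and \eqref{poinc} give, for any
function $F$,
\begin{equation}\label{cellkin}
 \eta\int\rho_\eps|\vv|^2|F|\ls\nu D\,\sup_i\Big(\fint_{Q_i}|F|^{q_*}\Big)^{1/q_*}.
\end{equation}
With $F=1$, this bounds the convective term by $C\nu\int_0^\tau D$.

For the second term, let a bar denote convolution with the probability density proportional
to $e^{-|x|/\eps}$, and put $k=(\sqrt{\bar\rho_\eps}-\sqrt{2M})_+$. Since
$\fint_{Q_i}\rho_\eps\ls\bar\rho_\eps$ on $Q_i$, interpolation yields
\[
 \Big(\fint_{Q_i}\rho_+^{6/5}\Big)^{5/3}
 \le\fint_{Q_i}\rho_+\Big(\fint_{Q_i}\rho_+^{3/2}\Big)^{2/3}
 \le\Big(\fint_{Q_i}\rho_+\Big)^{1/2}\fint_{Q_i}\rho_+^{3/2}
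 \ls\fint_{Q_i}(1+k)\rho_+^\gamma .
\]
Together with \eqref{poinc}, this shows that
\begin{equation}\label{force}
 \int\rho_+|\vv|\ls D^{1/2}\Big(E+\int p(\rho_\eps)k\Big)^{1/2}.
\end{equation}

On $\{k>0\}$ we have $2M<\bar\rho_\eps\le2\overline{\rho_+}$. Hence $\|k\|_q^q\ls E$ for
$1\le q\le2\gamma$, and $\|k\|_q\ls\eps^{3/q-3/(2\gamma)}$ for $q\ge2\gamma$. The continuity
equation and the Cauchy--Schwarz inequality give
$\eps^2|\partial_tk|^2\ls\1_{\{k>0\}}\overline{\rho_\eps|\vu_\eps|^2}$. Therefore
$\eps^2\|\partial_tk\|_2^2\ls\int\rho_\eps|\vv|^2+E$. Define
\[
 \Psi=\mathcal B\Big(\Big(k-\fint_\Oe k\Big)\1_\Oe\Big),\qquad Z=R_\eps\Psi,\qquad
 F=|Z|+\eps|\nabla Z| .
\]
Then $\|\Psi\|_\infty\ls1$, because $2\gamma>3$. From \eqref{restr} and Sobolev's inequality
on the cells we obtain
\begin{gather*}
 \|Z\|_\infty+\sup_i\fint_{Q_i}F^{q_*}\ls1,\qquad
 \|F\|_2^2+\|F\|_{\gamma'}^{\gamma'}\ls E,\\
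 \|F\|_1\ls\|\Psi\|_{4/3}+\eps\|\nabla\Psi\|_2\ls E+\eps^2,\qquad
 \|\partial_tZ\|_6\ls\|\partial_tk\|_2 ,
\end{gather*}
where $\gamma'<3$ is the dual exponent. The field $Z$ may be used in \eqref{mom}. To see
this, approximate its divergence boundedly by functions of mean zero that are smooth and
compactly supported in $\Oe$.

The bounds above give $\int(1+\rho_\eps)F\ls E+\eps^2$. With \eqref{cellkin} it follows that
$\eta\int\rho_\eps(|\vv|+|\vv|^2)F\ls\nu D+E+\eps^2$. Furthermore,
\[
 \eps^\lambda\int\rho_\eps|\vv||\partial_tZ|
 \le\eta\|\sqrt{\rho_\eps}\vv\|_2\|\rho_\eps\|_{3/2}^{1/2}\|\eps\partial_tZ\|_6\ls\nu D+E .
\]
Since also $\int p(\rho_\eps)\fint_\Oe k\ls E$, we conclude from \eqref{mom} that
\[
 \int_0^\tau\!\!\int p(\rho_\eps)k
 \ls(\eps^\lambda E^*)^{1/2}+\eps^2+\int_0^\tau\nu D+(DE)^{1/2}+E .
\]
Insert this into \eqref{force}, apply Young's inequality, and choose $c$ and $\eps$ small in
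terms of $\delta$. \qed

\section{Proof of the main result}\label{sec:proof}

\subsection{The test functions}
We say that a test pair has \emph{defect} $\varkappa$ if, for almost all $t$ and all
$\phi\in W_0^{1,2}(\Oe)$,
\[
 \|\partial_tr+\dv(r\vw)\|_2\le\varkappa,\qquad
 |\mathcal F(\phi)|\le\varkappa\,\eps\|\nabla\phi\|_2 .
\]
Here, with $\vc A=\eps^\lambda(\partial_t\vw+\vw\cdot\nabla\vw)=O(\eta)$,
\[
 \mathcal F(\phi)=\int\eps^2\mathbb S(\nabla\vw):\nabla\phi
 +(r\vc A+\nabla p(r)-r\vc f)\cdot\phi .
\]
The next proposition is proved in Section \ref{sec:stokes}.

\begin{prop}\label{prop:stokes}
There is a linear map $\va\mapsto(\vz,\pi)$, defined for $\va\in W^{1,\infty}(\Omega)$ with
$\va\cdot\vc n=0$ on $\partial\Omega$, such that
\begin{equation}\label{stokes}
 -\eps^2\Delta\vz+\nabla\pi=\K^{-1}\va\quad\text{in }\Oe,\qquad\vz=0\quad\text{on }\partial\Oe .
\end{equation}
If $\|\va\|_{W^{1,\infty}}\le1$, then
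\begin{gather}
 |\vz|+\eps|\nabla\vz|+|\dv\vz|+|\nabla\pi|\ls1,\qquad|\pi|\ls\eps^{2/5},\label{S1}\\
 \|\pi\|_{L^2(\Oe)}+\|\vz-\va\|_{W^{-1,2}(\Omega)}\ls\eps,\label{S2}\\
 \|\theta\dv\vz-\dv\va\|_{L^2(\Oe)}\ls\eps(1+\|\va\|_{W^{2,2}}).\label{S3}
\end{gather}
Moreover, $\|\vz-W^\eps\va\|_2$ is $O(\eps)$ on the torus and $O(\sqrt\eps)$ in bounded
domains.
\end{prop}

We apply it at each time with $\va=\rho\vu$, and define
\begin{equation}\label{choice}
 r=p^{-1}\big(p(\rho)+\pi/\rho\big),\qquad\vw=\vz/r .
\end{equation}

\begin{lem}\label{lem:pair}
The pair \eqref{choice} is a test pair with defect $O(\eps+\eta)$. Uniformly in time,
\begin{equation}\label{close}
 \|r-\rho\|_{L^2(\Oe)}+\|\vw-\vz/\rho\|_2+\|\vw-\vu\|_{W^{-1,2}(\Omega)}\ls\eps .
\end{equation}
\end{lem}

\begin{proof}
By linearity and \eqref{reg}, the bounds \eqref{S1} and \eqref{S2} also hold for the time
derivatives. Since $\pi\to0$ uniformly, $r$ is well defined. As $p\in C^2$,
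\[
 |r-\rho|+|\partial_t(r-\rho)|\ls|\pi|+|\partial_t\pi| .
\]
This gives \eqref{pair} and \eqref{close}. By \eqref{limit} and \eqref{S3},
\[
 \partial_tr+\dv(r\vw)=\partial_t(r-\rho)+\dv\vz-\theta^{-1}\dv(\rho\vu)
\]
is $O(\eps)$ in $L^2$. Now let $\simeq$ denote equality up to $O(\eps^2\|\nabla\phi\|_2)$.
Using in turn $|\dv\vw|\ls1$, \eqref{close}, \eqref{stokes} and \eqref{S2}, always together
with \eqref{poinc}, we find
\begin{align*}
 \eps^2\int\mathbb S(\nabla\vw):\nabla\phi
 &\simeq\eps^2\int\nabla\vw:\nabla\phi\simeq\eps^2\int\nabla\vz:\nabla(\phi/\rho)\\
 &=\int(\K^{-1}\vu-\rho^{-1}\nabla\pi)\cdot\phi
 \simeq\int\big(\K^{-1}\vu-\nabla(\pi/\rho)\big)\cdot\phi .
\end{align*}
By \eqref{limit} and \eqref{choice}, the last integral equals
$\int(\rho\vc f-\nabla p(r))\cdot\phi\simeq\int(r\vc f-\nabla p(r))\cdot\phi$. The term
$r\vc A$ adds $O(\eta)$ to the defect.
\end{proof}

\subsection{Manipulation of the relative energy inequality and error estimates}

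\begin{prop}\label{prop:stab}
Let $(r,\vw)$ be a test pair with defect $\varkappa$, and let
$\mathcal I=E(0)+\varkappa^2+\eps^2+\eps^\lambda$. If $\gamma<2$, assume that
$\mathcal I/\Theta_\eps$ is sufficiently small. Then $E^*(T)+\int_0^TD\ls\mathcal I$.
\end{prop}

\begin{proof}
Let $g=\partial_tr+\dv(r\vw)$. Since $rH''(r)=p'(r)$,
\begin{multline*}
 (r-\rho_\eps)\partial_tH'(r)+\nabla H'(r)\cdot(r\vw-\rho_\eps\vu_\eps)\\
 =(r-\rho_\eps)\big(H''(r)g-p'(r)\dv\vw\big)-\rho_\eps\nabla H'(r)\cdot\vv .
\end{multline*}
Hence the remainder in \eqref{REI} is
\begin{align*}
 \mathcal R={}&-\eps^\lambda\int\rho_\eps\vv\otimes\vv:\nabla\vw-\mathcal F(\vv)
 +\int(\rho_\eps-r)\big(\vc f-\vc A-\nabla H'(r)\big)\cdot\vv\\
 &-\int p(\rho_\eps|r)\dv\vw-\int(\rho_\eps-r)H''(r)g .
\end{align*}
The second term is at most $\varkappa D^{1/2}$. By \eqref{pair}, \eqref{coerc} and
\eqref{poinc}, the third is at most $C(ED)^{1/2}+C\int\rho_+|\vv|$, and the fourth is
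$O(E)$. Since $g$ is bounded, the fifth is $O(E+\varkappa^2)$.

The function $\Phi(\tau)=E(0)+\int_0^\tau(\mathcal R-D/2)$ is continuous, and
$E(\tau)+\frac12\int_0^\tau D\le\Phi(\tau)$ for almost every $\tau$. Let
$\Phi^*(\tau)=\max_{[0,\tau]}\Phi\ge E^*(\tau)$. Proposition \ref{prop:key} with a small
fixed $\delta$ gives
\[
 \Phi^*(\tau)\le\frac12\Phi^*(\tau)+C\int_0^\tau\Phi^*+C\mathcal I .
\]
This holds for all $\tau$ if $\gamma\ge2$, and as long as $\Phi^*(\tau)\le c_\delta\Theta_\eps$
if $\gamma<2$. For such $\tau$, Gr\"onwall's lemma yields $\Phi^*(\tau)\le C'\mathcal I$ with
some $C'\ge1$. If $C'\mathcal I<c_\delta\Theta_\eps$, then by continuity $\Phi^*$ never
reaches $c_\delta\Theta_\eps$. So in both cases the bound holds up to $\tau=T$.
\end{proof}

\subsection{Conclusion}
We use the pair \eqref{choice}. At time zero,
\[
 H(\rho_{\eps0}|r)=H(\rho_{\eps0}|\rho_0)+H(\rho_0|r)+(H'(\rho_0)-H'(r))(\rho_{\eps0}-\rho_0)
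 \ls H(\rho_{\eps0}|\rho_0)+|r-\rho_0|^2 .
\]
Hence $E(0)\ls\mathcal E_0+\eps^2+\eps^\lambda$. Since
$\eps^\lambda=\eps\eta\le\eps^2+\eta^2$, Lemma \ref{lem:pair} gives
$\mathcal I\ls\mathcal E_0+\eps^\beta$. Thus Proposition \ref{prop:stab} applies under the
assumptions of Theorem \ref{thm:main}. By \eqref{coerc} and \eqref{poinc}, and because
$E\ls1$,
\[
 \|\rho_\eps-r\|_{\min\{2,\gamma\}}^2\ls E,\qquad\|\vu_\eps-\vw\|_2^2\ls D .
\]
Now \eqref{close} yields \eqref{est}. The last assertion of Proposition \ref{prop:stokes}
yields Remark \ref{rem:main}(iii). \qed

\section{The corrector and the boundary layer}\label{sec:stokes}

We prove Proposition \ref{prop:stokes}. Let
$\Sigma=\{x\in\Omega:\dist(x,\partial\Omega)<20\eps\}$. Let $\zeta$ be a cutoff that equals
$1$ outside $\Sigma$, vanishes within distance $10\eps$ of $\partial\Omega$, and satisfies
$|\nabla\zeta|\ls\eps^{-1}$. On the torus, $\Sigma=\emptyset$ and $\zeta=1$. By
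\cite[Lemma~5.1]{HNO},
\begin{equation}\label{layer}
 \|\psi\|_{L^1(\Sigma)}\ls\eps\|\psi\|_{W^{1,1}(\Omega)} .
\end{equation}

\medskip\noindent\textbf{The two-scale approximation.}
For $\vb\in W^{1,2}(\Omega)$ put
\[
 \vz_\vb=\zeta W^\eps\vb\in W_0^{1,2}(\Oe),\qquad
 \pi_\vb=\eps\zeta\,\vc q(\cdot/\eps)\cdot\K^{-1}\vb,\qquad
 m_\vb=\eps|\nabla\vb|+|\vb|\1_\Sigma .
\]
Then $|\vz_\vb|+\eps|\nabla\vz_\vb|\ls|\vb|+m_\vb$, $|\pi_\vb|\ls\eps|\vb|$ and
$\eps|\dv\vz_\vb|\ls m_\vb$. For $\phi\in W^{1,2}_0(\Oe)$ and $\psi\in W^{1,2}(\Omega)$,
\begin{gather}
 \Big|\int\eps^2\nabla\vz_\vb:\nabla\phi-\pi_\vb\dv\phi-\K^{-1}\vb\cdot\phi\Big|
 \ls\int m_\vb(|\phi|+\eps|\nabla\phi|),\label{T1}\\
 \Big|\int_\Omega(\vz_\vb-\vb)\cdot\nabla\psi\Big|\ls\int_\Omega m_\vb|\nabla\psi| .\label{T2}
\end{gather}
For \eqref{T1}, test the rescaled $k$-th cell problem with $\zeta(\K^{-1}\vb)_k\phi$ and sum
over $k$. For \eqref{T2}, note that the columns of $W^\eps-\Id$ are periodic and divergence
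free with mean zero. So they are curls of fields $\Phi_k=O(\eps)$. Integrate by parts and
use $\curl(\zeta\vb_k\nabla\psi)=\nabla(\zeta\vb_k)\times\nabla\psi$.

\medskip\noindent\textbf{Definition of the corrector.}
Let $\varphi_i=\varphi((\cdot-x_i)/\eps)$ be a partition of unity with
$0\le\varphi\in C_c^\infty(2Q)$. Let $g_i$ be the mean of $\dv\va$ over $\Omega$ with weight
$\varphi_i$, and put $g=\sum g_i\varphi_i$ and $\bar g=\fint_\Oe g$. We define $(\vz,\pi)$ as
the solution of \eqref{stokes} with
\[
 \theta\dv\vz=g-\bar g\quad\text{in }\Oe,\qquad\int_\Oe\pi=0 .
\]
Assume that $\|\va\|_{W^{1,\infty}}\le1$. Then $|\nabla^kg|\ls\eps^{-k}$. If
$\supp\varphi_i$ meets $\Omega\setminus\Sigma$, then
$\varphi_i(\theta^{-1}g_i\1_\Oe-\dv\va)$ has mean zero, by periodicity. Poincar\'e's
inequality on these cubes and \eqref{layer} give
\[
 \Big|\int_\Omega(\theta^{-1}g\1_\Oe-\dv\va)\psi\Big|\ls\eps\|\psi\|_{W^{1,1}(\Omega)} .
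\]
With $\psi=1$ we get $|\bar g|\ls\eps$. Subtracting from $\psi$ its mean, we then obtain
\begin{equation}\label{weakdiv}
 \Big|\int_\Omega(\vz-\va)\cdot\nabla\psi\Big|\ls\eps\|\nabla\psi\|_1 .
\end{equation}
The constant $g_i$ minimizes $c\mapsto\int_\Omega\varphi_i|\dv\va-c|^2$. So Poincar\'e's
inequality, applied to an extension of $\dv\va$, gives
$\|g-\dv\va\|_2\ls\eps\|\va\|_{W^{2,2}}$. This proves \eqref{S3}.

Put $\vz'=\vz-\vz_\va$, $\pi'=\pi-\pi_\va$ and $m=\eps+\1_\Sigma$. By
\eqref{T1}--\eqref{weakdiv},
\begin{gather}
 \Big|\int\eps^2\nabla\vz':\nabla\phi-\pi'\dv\phi\Big|\ls\int m(|\phi|+\eps|\nabla\phi|),
 \label{R1}\\
 \Big|\int\vz'\cdot\nabla\psi\Big|\ls\int_\Omega m|\nabla\psi|,\qquad\eps|\dv\vz'|\ls m .
 \label{R2}
\end{gather}

\medskip\noindent\textbf{Decomposition of the pressure.}
A function of mean zero on $\Oe\cap B_{10\eps}(x_i)$ is the divergence of a field in
$W_0^{1,2}(\Oe\cap B_{C\eps}(x_i))$, with a uniform $L^2$ bound for the gradient. Indeed,
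apply $\mathcal B$ in a uniformly star-shaped piece of $\Omega$ of size $O(\eps)$, and then
$R_\eps$. So \eqref{R1} provides constants $c_i$ with
\[
 \|\pi'-c_i\|_{L^2(\Oe\cap B_{10\eps}(x_i))}
 \ls\eps\big\|m+\eps|\nabla\vz'|\big\|_{L^2(\Omega\cap B_{C\eps}(x_i))}.
\]
This also bounds the differences of neighbouring $c_i$. Let
\[
 P=\sum_ic_i\varphi_i,\qquad
 \mathsf E=m+|\vz'|+\eps|\nabla\vz'|+|\nabla P|+\eps^{-1}|\pi'-P|\1_\Oe .
\]
Fix $x_0\in\overline\Omega$ and $1\le L\le\eps^{-1}$. Let $\omega=|x-x_0|+L\eps$ and
$\|f\|_{(s)}=\|\omega^sf\|_{L^2(\Omega)}$. Until $L$ is fixed, constants depend on neither
$x_0$ nor $L$. The weight $\omega$ varies by a bounded factor on the scale $\eps$. Hence the
last estimate and \eqref{poinc} give, for $s=0$ and $s=-5/4$,
\begin{equation}\label{Ebound}
 \|\mathsf E\|_{(s)}\ls\|m\|_{(s)}+\eps\|\nabla\vz'\|_{(s)} .
\end{equation}

\medskip\noindent\textbf{Duality.}
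Let $\vb\in W^{1,2}(\Omega)$, and let $\simeq$ now denote equality up to
$O(\int m|\vb|+m_\vb\mathsf E)$. By \eqref{T2}, \eqref{R1} and \eqref{T1}, and since
$|\pi_\vb\dv\vz'|\ls m|\vb|$,
\begin{equation}\label{dual}
 -\int\nabla P\cdot\vb\simeq\int P\dv\vz_\vb\simeq\int\pi'\dv\vz_\vb
 \simeq\eps^2\int\nabla\vz':\nabla\vz_\vb\simeq\int\K^{-1}\vb\cdot\vz' .
\end{equation}
Given $f\in L^2(\Omega)$ of mean zero, let $\vb=\K\nabla\psi$ solve $\dv\vb=f$ with
$\vb\cdot\vc n=0$ on $\partial\Omega$. Then \eqref{dual} and \eqref{R2} show that
\begin{equation}\label{dual2}
 \Big|\int_\Omega Pf\Big|\ls\int_\Omega m|\vb|+m_\vb\mathsf E .
\end{equation}

\medskip\noindent\textbf{Estimates in $L^2$.}
Take $\phi=\vz'$ in \eqref{R1} and split $\pi'=P+(\pi'-P)$. By \eqref{R2},
$\eps^2\|\nabla\vz'\|_2^2\ls\int m\mathsf E$, and hence $\|\mathsf E\|_2\ls\|m\|_2$. This
proves the last assertion of the proposition. By \eqref{layer},
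\[
 \|m\|_2\ls\sqrt\eps,\qquad\|m_\vb\|_2\ls\sqrt\eps\|\vb\|_{W^{1,2}},\qquad
 \int m|\vb|\ls\eps\|\vb\|_{W^{1,2}} .
\]
So the errors in \eqref{dual} and \eqref{dual2} are $O(\eps\|\vb\|_{W^{1,2}})$. Elliptic
regularity and \eqref{dual2} give $\inf_c\|P-c\|_2\ls\eps$, whence $\|\pi\|_2\ls\eps$. Then
\eqref{dual} with $\vb\in W^{1,2}_0(\Omega)$ gives $\|\vz'\|_{W^{-1,2}}\ls\eps$. The
potentials $\Phi_k$ and \eqref{layer} give $\|\vz_\va-\va\|_{W^{-1,2}}\ls\eps$. This proves
\eqref{S2}.

\medskip\noindent\textbf{Weighted estimates.}
Take $\phi=\omega^{-5/2}\vz'$ in \eqref{R1}. For any constant $c$, the pressure term equals
\[
 \int(\pi'-P)\dv\phi+\int(P-c)\,\vz'\cdot\nabla\omega^{-5/2}
 -\int\vz'\cdot\nabla\big((P-c)\omega^{-5/2}\big).
\]
We use \eqref{R2} for the first and third integrals, as well as $\eps/\omega\le1/L$. With
\eqref{Ebound}, this yields
\[
 \|\mathsf E\|_{(-5/4)}^2\ls
 \big(\|m\|_{(-5/4)}+L^{-1}\|\mathsf E\|_{(-5/4)}+\|P-c\|_{(-9/4)}\big)\|\mathsf E\|_{(-5/4)}.
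\]
Hence, for large $L$,
\begin{equation}\label{W1}
 \|\mathsf E\|_{(-5/4)}\ls\|m\|_{(-5/4)}+\inf_c\|P-c\|_{(-9/4)} .
\end{equation}

We claim that the field $\vb$ in \eqref{dual2} satisfies
\begin{equation}\label{neumann}
 \|\vb\|_{(5/4)}+\|\nabla\vb\|_{(9/4)}\ls\|f\|_{(9/4)} .
\end{equation}
The Neumann function $\mathcal N$ of $\dv\K\nabla$ in the smooth domain $\Omega$ obeys the
classical bounds $|\nabla_x\mathcal N|\ls|x-y|^{-2}$ and
$|\nabla_y\nabla_x\mathcal N|\ls|x-y|^{-3}$. Let $S_x=\{y:\omega(y)\le c\,\omega(x)\}$ with a
small constant $c$. If this set is not empty, we subtract $\nabla_x\mathcal N(x,x_0)$ from
the kernel, which is allowed because $\int f=0$. In either case
\[
 |\vb(x)|\ls\omega(x)^{-3}\int_{S_x}\omega|f|\dd y
 +\int_{\Omega\setminus S_x}\big(|x-y|^{-2}+\omega(x)^{-2}\big)|f|\dd y .
\]
On the shells $A_j=\{2^j\le\omega<2^{j+1}\}$ we have
$\|f\|_{L^1(A_j)}\ls2^{-3j/4}\|f\1_{A_j}\|_{(9/4)}$. Using Young's convolution inequality
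for adjacent shells, we get
\[
 \|\vb\1_{A_i}\|_{(5/4)}\ls\sum_j2^{-|i-j|/4}\|f\1_{A_j}\|_{(9/4)} .
\]
This bounds the first term in \eqref{neumann}. The bound for the second follows from the
local $W^{2,2}$ estimate for $\psi$ on balls of radius $c\,\omega$.

Normalize $\|f\|_{(9/4)}=1$. Since $\omega\ge L\eps$, we have
$\eps\|\nabla\vb\|_{(5/4)}\ls L^{-1}$. Applying \eqref{layer} to $\omega^{5/2}|\vb|^2$ gives
$\|\vb\1_\Sigma\|_{(5/4)}^2\ls L^{-1}$. So \eqref{dual2} implies that
\[
 \inf_c\|P-c\|_{(-9/4)}\ls\|m\|_{(-5/4)}+L^{-1/2}\|\mathsf E\|_{(-5/4)} .
\]
We insert this into \eqref{W1} and fix $L$ large. Then
$\|\mathsf E\|^2_{(-5/4)}\ls\|m\|^2_{(-5/4)}\ls\eps^{1/2}$. In particular,
\[
 \fint_{B_\eps(x_0)}|\vz|^2+\eps^2|\nabla\vz|^2\ls1\qquad\text{for all }x_0\in\overline\Omega .
\]

In the variable $x/\eps$, the pair $(\vz,\pi/\eps)$ solves a Stokes system in a uniformly
smooth domain. Its force is uniformly Lipschitz and its divergence is uniformly smooth. The
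interior and boundary Schauder estimates \cite[Chapter~IV]{Galdi} give the first bound in
\eqref{S1}. A Lipschitz function with $L^2$ norm $O(\eps)$ is $O(\eps^{2/5})$, which is the
second bound. \qed

\section{Optimality of the rate}\label{sec:sharp}

For $Q$-periodic divergence free fields let
$\mathfrak t(\va,\vb,\vc c)=\int_Q(\va\cdot\nabla)\vb\cdot\vc c$. This form is antisymmetric
in its last two arguments, and it vanishes if one of them is constant.

\begin{lem}\label{lem:particle}
There are a reference particle $\obst$ and $\xi,\xi'\in\R^3$ with
$\mathfrak t(W\xi,W\xi,W\xi')\ne0$.
\end{lem}

\begin{proof}
We first treat an obstacle with two components $y_i+aO_i$, $i=1,2$, where $a$ is small,
$y_1=0$ and $y_2=s\vc e_2$. Here $O_1$ is a ball and $O_2$ is a prolate spheroid with axis
$\vc e_1$, both centred at $0$. Their Stokes resistance matrices are $R_1=r_0\Id$ and
$R_2=\operatorname{diag}(r_1,r_2,r_2)$, with $r_0>0$ and $r_1\ne r_2$ \cite[Chapter~5]{HB}.
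The decaying Stokes flow that equals $\vc e_k$ on $O_i$ is the single layer potential of an
even measure $\mu_i^k$ on $\partial O_i$, of total mass $R_i\vc e_k$. Let $\mathcal G$ be the
$Q$-periodic Stokeslet of mean zero, and put
\[
 \phi_i^k(y)=a\int\mathcal G(y-y_i-az)\dd\mu_i^k(z),\qquad\phi^k=\phi_1^k+\phi_2^k .
\]
Near $0$, $\mathcal G$ differs from the Stokeslet of $\R^3$ by a smooth function. The field
$\phi_i^k$ is even about $y_i$, and $|\nabla^j\phi_i^k|\ls a(a+|y-y_i|)^{-1-j}$ for $j=0,1$.
Thus $\|\phi^k\|_4\ls a^{3/4}$ and $\|\nabla\phi^k\|_2\ls a^{1/2}$.

Outside the obstacle, $\vc e_k-\phi^k$ solves the Stokes equations with a constant force
$\xi_k$. On each component it agrees with a divergence free field that is $O(a)$ in $C^1$ on
a fixed ball. These boundary values have a divergence free extension with Dirichlet energy
$O(a^3)$. Since Stokes flows minimize the energy,
\[
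 W\xi_k=\vc e_k-\phi^k+c_k+\psi_k,\qquad\|\psi_k\|_{W^{1,2}}\ls a^{3/2},
\]
with a constant $c_k$. Taking the $L^6$ norm over the obstacle shows that $|c_k|\ls a$. By
H\"older's inequality and antisymmetry,
\[
 \mathfrak t(W\xi_1,W\xi_1,W\xi_2)=\mathfrak t(\vc e_1-\phi^1,\phi^1,\phi^2)+O(a^{9/4}).
\]
Expand the right-hand side. The terms that involve only one component vanish by parity, and
the other cubic terms are $O(a^3|\log a|)$. The two remaining terms satisfy
\[
 a^{-2}\big(\mathfrak t(\vc e_1,\phi_1^1,\phi_2^2)+\mathfrak t(\vc e_1,\phi_2^1,\phi_1^2)\big)
 \longrightarrow r_0(r_2-r_1)\,\partial_1(\mathcal G*\mathcal G)_{21}(s\vc e_2)
 \qquad(a\to0).
\]
Its Fourier series shows that $(\mathcal G*\mathcal G)_{21}$ solves
$(-\Delta)^3f=\partial_1\partial_2\delta$. Near $0$ it therefore equals
$z_1z_2/(32\pi|z|)$ plus a smooth even function. Hence
$\partial_1(\mathcal G*\mathcal G)_{21}(s\vc e_2)=1/(32\pi)+O(s)$. We fix first $s>0$ and
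then $a$ small, and obtain $\mathfrak t(W\xi_1,W\xi_1,W\xi_2)\ne0$.

Finally, join the components by a smooth neck of width at most $\varsigma$ around the
segment between them. This gives an admissible particle. We show that its cell solutions
converge in $W^{1,2}$ to the previous ones as $\varsigma\to0$, which proves the lemma. They
are orthogonal projections of the previous ones. So it suffices to approximate any smooth
divergence free field $\phi$ that vanishes near the two components by such fields that also
vanish on the neck.

In $B_1$ write $\phi=\curl\Phi$. After subtracting a gradient, $\Phi$ vanishes near the
components and on the segment. Let $t$ be the distance to the axis. Along the segment, let
$\chi(t)$ be a logarithmic cutoff that equals $1$ for $t\le\varsigma$ and $0$ for
$t\ge\sqrt\varsigma$, with $|\nabla^j\chi|\ls t^{-j}/|\log\varsigma|$ for $j=1,2$. Since
$|\Phi|\ls t$, we have $\chi\Phi\to0$ in $W^{2,2}$. Hence $\phi-\curl(\chi\Phi)$ is the
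desired approximation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) Let $\varphi_0\ge0$ be smooth, periodic and nonzero, with support in the periodic copies
of $\obst$. Choose $0\le\chi\in C_c^\infty(\Omega)$ with $\chi\vu\not\equiv0$. The field
$\phi=\varphi_0(\cdot/\eps)\chi\vu$ is supported in the holes, where $\vu_\eps=0$. Thus
$\int_0^T\int(\vu-\vu_\eps)\cdot\phi\gtrsim1$, while
$\|\phi\|_{L^2(0,T;W^{1,2})}\ls\eps^{-1}$.

(b) Take $\obst,\xi,\xi'$ from Lemma \ref{lem:particle}. Let $(\vw^*,q^*)$ solve
\eqref{cell} with the force $-(W\xi\cdot\nabla)W\xi$ in place of $\vc e_k$. Testing the two
cell problems with each other gives
\[
 \int_Q\vw^*\cdot\xi'=-\mathfrak t(W\xi,W\xi,W\xi')\ne0 .
\]
Define
\[
 r=p^{-1}\big(p(1)+\eps(\vc q\cdot\xi+\eta q^*)(\cdot/\eps)\big),\qquad
 \vw=r^{-1}(W\xi+\eta\vw^*)(\cdot/\eps).
\]
This is a test pair with $r=1+O(\eps)$, and it solves the continuity equation exactly. The
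terms of order $1$ and $\eta$ in $\mathcal F$ cancel, so its defect is $O(\eps+\eta^2)$.
Moreover $E(0)\ls\eps^2+\eps^\lambda$. Since $1<\lambda<2$, Proposition \ref{prop:stab}
gives
\[
 \|\vu_\eps-\vw\|_{L^2((0,T)\times\T^3)}\ls\eps+\eta^2+\eps^{\lambda/2}=o(\eta).
\]
Consequently $\int_{\T^3}(\vu_\eps-\vu)\dd x=\eta\fint_Q\vw^*+o(\eta)$ in $L^2(0,T)$. The
spatial mean is controlled by the $W^{-1,2}(\T^3)$ norm, so the claim follows.
\end{proof}

\begin{thebibliography}{GBNN26}

\bibitem[FJN12]{FJN} E.~Feireisl, B.~J.~Jin, A.~Novotn\'y, \emph{Relative entropies,
suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes
system}, J. Math. Fluid Mech. 14 (2012), 717--730.

\bibitem[FNP01]{FNP} E.~Feireisl, A.~Novotn\'y, H.~Petzeltov\'a, \emph{On the existence of
globally defined weak solutions to the Navier--Stokes equations}, J. Math. Fluid Mech. 3
(2001), 358--392.

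\bibitem[FGL97]{FGL} M.~Firdaouss, J.-L.~Guermond, P.~Le Qu\'er\'e, \emph{Nonlinear
corrections to Darcy's law at low Reynolds numbers}, J. Fluid Mech. 343 (1997), 331--350.

\bibitem[FGS05]{FGS} J.~Frehse, S.~Goj, M.~Steinhauer, \emph{$L^p$-estimates for the
Navier--Stokes equations for steady compressible flow}, Manuscripta Math. 116 (2005),
265--275.

\bibitem[GBNN26]{GBNN} M.~Gahn, K.~Bhandari, \v S.~Ne\v casov\'a, M.~Neuss-Radu,
\emph{Homogenization of the compressible Navier--Stokes equations via two-scale convergence
in perforated domains}, arXiv:2606.19872.

\bibitem[Gal11]{Galdi} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the
Navier--Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem[HB83]{HB} J.~Happel, H.~Brenner, \emph{Low Reynolds Number Hydrodynamics}, Nijhoff,
1983.

\bibitem[HNO24]{HNO} R.~M.~H\"ofer, \v S.~Ne\v casov\'a, F.~Oschmann, \emph{Quantitative
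homogenization of the compressible Navier--Stokes equations towards Darcy's law},
arXiv:2403.12616 (version of March 2024).

\bibitem[Lio98]{Lions} P.-L.~Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~2},
Oxford University Press, 1998.

\bibitem[Loz26]{Loz} A.~Lozinski, \emph{Quantitative homogenization of Stokes flow in a
perforated domain under low regularity of data and geometry}, arXiv:2611.21037.

\bibitem[Mas02]{Mas} N.~Masmoudi, \emph{Homogenization of the compressible Navier--Stokes
equations in a porous medium}, ESAIM Control Optim. Calc. Var. 8 (2002), 885--906.

\bibitem[MA91]{MA} C.~C.~Mei, J.-L.~Auriault, \emph{The effect of weak inertia on flow
through a porous medium}, J. Fluid Mech. 222 (1991), 647--663.

\bibitem[PW13]{PW} P.~I.~Plotnikov, W.~Weigant, \emph{Steady 3D viscous compressible flows
with adiabatic exponent $\gamma\in(1,\infty)$}, arXiv:1312.5829.

\bibitem[She22a]{Shen} Z.~Shen, \emph{Sharp convergence rates for Darcy's law}, Comm.
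Partial Differential Equations 47 (2022), 1098--1123.

\bibitem[She22b]{Shen2} Z.~Shen, \emph{Compactness and large-scale regularity for Darcy's
law}, J. Math. Pures Appl. 163 (2022), 673--701.

\bibitem[Tar80]{Tar} L.~Tartar, \emph{Incompressible fluid flow in a porous medium:
convergence of the homogenization process}, appendix to E.~S\'anchez-Palencia,
\emph{Non-Homogeneous Media and Vibration Theory}, Springer, 1980.

\end{thebibliography}
\end{document}
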